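\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\A{\mathbb{A}}
\def\Gb{\mathbf{G}}\def\G{\Gamma}\def\g{\gamma}\def\d{\delta}\def\vp{\varphi}
\def\Ac{\mathcal{A}}\def\Cc{\mathcal{C}}\def\Fc{\mathcal{F}}\def\Hc{\mathcal{H}}
\def\Ic{\mathcal{I}}\def\Jc{\mathcal{J}}\def\Mc{\mathcal{M}}
\def\gf{\mathfrak{g}}\def\kf{\mathfrak{k}}\def\pf{\mathfrak{p}}
\def\ot{\otimes}\def\ra{\rightarrow}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\bf Modular Hecke Algebras of Shimura Varieties\\ and the Uniqueness of the Transverse Cocycle}
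\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Connes and Moscovici found an action of the Hopf algebra of codimension one transverse geometry on the crossed product of modular forms by $\GL^+(2,\Q)$. It is driven by a $1$-cocycle with values in Eisenstein series of weight $2$. We determine how much of this structure exists for other Shimura varieties. For every $\Q$-simple group of Hermitian type, we compute the cohomology of the group of rational points with coefficients in holomorphic automorphic forms, in all degrees and all scalar or vector weights. Apart from the classes with constant coefficients, the only ones are the Connes--Moscovici cocycle and its product with the Euler class. For every group other than $\SL(2)$ over $\Q$, we then find all derivations of the crossed product, and show that every action of a connected Hopf algebra on it is vertical up to an inner perturbation.
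\end{abstract}

\section*{Introduction}

This paper is concerned with the scope of a discovery of Connes and Moscovici \cite{CM2}. They treated the quotient of the space of lattices by the Hecke correspondences as the leaf space of a foliation, and showed that its coordinate algebra is acted upon by the Hopf algebra $\Hc_1$ of \cite{CM1}. The latter is generated by $X,Y,\d_1$, with $Y$ and $\d_1$ primitive and
\[
[Y,X]=X,\qquad [Y,\d_1]=\d_1,\qquad \Delta X=X\ot1+1\ot X+\d_1\ot Y .
\]
The vertical generator $Y$ measures the weight, and the horizontal generator $X$ is the Ramanujan--Serre derivative. The Godbillon--Vey element $\d_1$ acts through the \emph{transverse cocycle}
\[
\mu_\g=\frac1{2\pi i}\,\frac{d}{dz}\log\frac{\eta^4|\g}{\eta^4}\,,
\]
whose values are holomorphic Eisenstein series of weight $2$. The periods of $\mu$ represent the Euler class $e\in H^2(\SL(2,\Q),\R)$.
\medskip

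\noindent The coordinate algebra makes sense for every Shimura variety. Let $\Gb$ be a simply connected, almost $\Q$-simple group of Hermitian type, and let $G=\Gb(\Q)$. The holomorphic automorphic forms of all congruence levels and all weights form a commutative algebra $\Mc=\C\oplus\Mc^+$, where $\Mc^+$ collects the nontrivial weights. We set
\[
\Ac=\Mc\rtimes G .
\]
The complexified Lie algebra $\kf$ of a maximal compact subgroup of $\Gb(\R)$ acts on $\Ac$ by \emph{vertical} derivations, which generalize $Y$. Since \cite{CM1} provides a Hopf algebra $\Hc_n$ in every codimension, one expects horizontal operators and transverse cocycles as well, perhaps of higher degree or with values in vector-valued forms. We prove that there are none.

\begin{theorem}\label{T1}
\begin{itemize}
\item[$1^0$.] If $\Gb$ is not $\SL(2)$ over $\Q$, then $H^q(G,\Mc^+)=0$ for all $q\ge0$.
\item[$2^0$.] If $\Gb=\SL(2)$ over $\Q$, then $H^*(G,\Mc^+)$ has the basis $[\mu]$, $[\mu]\cup e$.
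\end{itemize}
\end{theorem}

\noindent Borel and Yang \cite{BY} proved that $H^*(G,\C)$ is the continuous cohomology of $\Gb(\R)$. Together with their result, Theorem \ref{T1} determines $H^*(G,\Mc)$. Its degree one part leads to all the infinitesimal symmetries of $\Ac$. No continuity, locality or homogeneity is assumed in the next two statements.

\begin{theorem}\label{T2}
If $\Gb$ is not $\SL(2)$ over $\Q$, every $\C$-linear derivation of $\Ac$ is the sum of an inner derivation and a unique element of $\kf$.
\end{theorem}

\noindent A Hopf algebra is \emph{connected} if its coradical is $\C\cdot1$. Enveloping algebras and the Hopf algebras $\Hc_n$ are connected.

\begin{theorem}\label{T3}
\begin{itemize}
\item[$1^0$.] Suppose that $\Gb$ is not $\SL(2)$ over $\Q$. Every Hopf action on $\Ac$ of a connected Hopf algebra $\Hc$ has the form
\[
h(a)=\sum u(h_{(1)})\;\varrho(h_{(2)})(a)\;u^{-1}(h_{(3)}),
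\]
where $u:\Hc\ra\Ac$ is convolution invertible and $\varrho:\Hc\ra U(\kf)$ is a map of coalgebras.
\item[$2^0$.] The algebra $\Ac$ carries an action of $\Hc_1$ in which $\d_1$ is not inner if and only if $\Gb=\SL(2)$ over $\Q$.
\end{itemize}
\end{theorem}

\noindent Thus the symmetry found in \cite{CM2} singles out the modular curve among all irreducible Shimura varieties. It has no analogue for Hilbert, Picard or Siegel modular forms, nor even for compact Shimura curves. Our results concern the full crossed product. We do not treat the algebras $\Ac(\G)$ of fixed level, and we do not classify the associative deformations of $\Ac$.
\medskip

\noindent The proof of Theorem \ref{T1} rests on two observations. The first is that each prime at which a module has no invariant vectors raises by one the first degree in which it can have cohomology. A similar shift, caused by the Steinberg representation, underlies the work of Borel--Yang \cite{BY} and Blasius--Franke--Grunewald \cite{BFG}. The second is that a holomorphic form of nontrivial weight with the Hecke eigenvalues of the constant function is an Eisenstein series at the edge of convergence. Such series can be summed by the method of Hecke \cite{He}, which Shimura \cite{Sh} developed for tube domains. Their failure to be holomorphic is a constant function, and the weights allow this constant to be nonzero only for $\SL(2)$ over $\Q$. The passage from Theorem \ref{T2} to Theorem \ref{T3} follows the pattern of the Skolem--Noether theorem for coalgebras (cf.\ \cite[Chap.~6]{Mo}).
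\medskip

\noindent Section 1 defines the algebras and determines the Hecke invariant vector fields.

\noindent Section 2 proves the vanishing criterion.

\noindent Section 3 isolates the Eisenstein part of $\Mc$ and proves Theorem \ref{T1}.

\noindent Section 4 is devoted to derivations, and Section 5 to Hopf actions.

\section{Modular Hecke algebras of Hermitian groups}

Throughout, $\Gb$ is a connected, simply connected, almost $\Q$-simple algebraic group. We assume that $\Gb(\R)$ is noncompact and that $D=\Gb(\R)/K$ is a Hermitian symmetric domain. Compact factors of $\Gb(\R)$ are allowed; they are contained in $K$. The complex structure of $D$ gives the decomposition
\[
\gf=\pf^+\oplus\kf\oplus\pf^-
\]
of the complexified Lie algebra.

Let $\Sigma$ be the infinite set of primes $\ell$ at which $\Gb$ splits, and put $G_\ell=\Gb(\Q_\ell)$. For $\ell\in\Sigma$, this group is generated by its root subgroups, and its finite-dimensional smooth representations are trivial. By the approximation theorems \cite[Chap.~7]{PR}, $G$ is dense in $\Gb(\R)$ and in $\Gb(\A_f)$, while $G\cdot G_\ell$ is dense in $\Gb(\A)$ for $\ell\in\Sigma$.
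\medskip

\noindent{\bf Definition.} We denote by $\Mc$ the algebra of $K$-finite automorphic forms on $G\backslash\Gb(\A)$ which are annihilated by $\pf^-$. The group $\Gb(\A_f)$, and hence $G$, acts on it by right translation. The \emph{modular Hecke algebra} of $\Gb$ is
\[
\Ac=\bigoplus_{\g\in G}\Mc\,U_\g,\qquad (f\,U_\g)(f'\,U_{\g'})=f\,\g(f')\,U_{\g\g'} .
\]
The Lie algebra $\kf$ acts on $\Mc$ by right differentiation, and on $\Ac$ by $y(fU_\g)=y(f)U_\g$.
\medskip

\noindent One has $\Mc=\bigoplus_\tau\Mc_\tau$, where $\tau$ runs over the irreducible representations of $K$. Elements of $\Mc_\tau$ are the components of the holomorphic automorphic sections of the homogeneous bundle attached to the dual of $\tau$. Since $\tau$ determines their infinitesimal character, $\Mc_\tau$ is an admissible $\Gb(\A_f)$-module. For trivial $\tau$ it consists of the constants, and $\Mc^+$ is the sum of the other components.

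For $\Gb=\SL(2)$, the algebra $\Mc$ is the algebra of modular forms of all levels. The algebra $\Ac$ is then the part of the crossed product of \cite{CM2} which is supported on $\SL(2,\Q)$. It is stable under $\Hc_1$.
\medskip

\noindent A form in $\Mc$ is determined by its restriction to the connected group $\Gb(\R)$, on which $(\g f)(g)=f(\g^{-1}g)$. This restriction extends to a holomorphic function on the principal bundle
\[
\Fc=\Gb(\R)\times_KK_\C ,
\]
which is a connected open subset of $\Gb(\C)/\exp\pf^-$. In particular $\Mc$ is an integral domain. For a neat congruence subgroup $\G$, the quotient $\G\backslash\Fc$ is an algebraic variety whose function field is generated by the forms of level $\G$. Indeed, these forms are the sections of the canonical extensions of the automorphic bundles \cite{Mu}, and every rational section of such a bundle is the quotient of a form by a scalar form \cite{BB}.

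\begin{lemma}\label{inv}
\begin{itemize}
\item[$1^0$.] The center $Z$ of $G$ acts faithfully on $\Mc$, and the $G$-invariant elements of the fraction field of $\Mc$ are constant.
\item[$2^0$.] Every derivation of $\Mc$ which commutes with $G$ belongs to $\kf$.
\item[$3^0$.] Nonzero elements of $\kf$ and of $\Lambda^2\kf$ define nonzero derivations and nonzero brackets on $\Mc$.
\end{itemize}
\end{lemma}

\begin{proof}
Both $\Gb(\R)$ and $K_\C$ act freely on $\Fc$. Together with the description of the function field, this gives $3^0$ and the first part of $1^0$.

A $G$-invariant meromorphic tensor field on $\Fc$ is invariant under $\Gb(\R)$, by density. It is therefore annihilated by $\gf$. Since $\gf$ spans every tangent space, the field is holomorphic, and it is determined by its value at the base point. This value is annihilated by the isotropy algebra $\pf^-$. For functions we obtain the rest of $1^0$. For vector fields the value lies in $(\kf+\pf^-)/\pf^-$, because $\kf+\pf^-$ is the normalizer of $\pf^-$. Hence an invariant vector field belongs to $\kf$.

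Finally, choose a transcendence basis $f_1,\dots,f_d\in\Mc$. It is a system of local coordinates at a generic point of $\Fc$. A derivation $\partial$ of $\Mc$ agrees with the meromorphic vector field $\sum\partial(f_i)\,\partial/\partial f_i$ on the $f_i$, and therefore on $\Mc$. This proves $2^0$.
\end{proof}

\section{A vanishing criterion}

All modules are complex vector spaces. We begin with a general fact about commensurated subgroups.

\begin{lemma}\label{comm}
Let $\Cc$ be a nonempty family of mutually commensurable subgroups of a group $\Lambda$, stable under conjugation and finite intersections. Let $B$ be a $\Lambda$-module such that $H^j(\G,B)=0$ for all $j<m$ and $\G\in\Cc$. Then $H^j(\Lambda,B)=0$ for $j<m$, and restriction gives an injection
\[
H^m(\Lambda,B)\longrightarrow\Big(\varinjlim_{\G\in\Cc}H^m(\G,B)\Big)^{\Lambda}.
\]
\end{lemma}

\begin{proof}
Fix $\G\in\Cc$, and resolve the trivial module by the permutation modules $\C[(\Lambda/\G)^{p+1}]$. All stabilizers belong to $\Cc$. By Shapiro's lemma, the resulting spectral sequence for $H^*(\Lambda,B)$ has $E_1^{p,j}=0$ for $j<m$, and $E_1^{0,m}=H^m(\G,B)$. This gives the vanishing, and shows that $H^m(\Lambda,B)\ra H^m(\G,B)$ is injective for every $\G\in\Cc$. The image in the limit is invariant because inner automorphisms act trivially on $H^m(\Lambda,B)$.
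\end{proof}

\noindent For a finite set $S\subset\Sigma$, put $G_S=\prod_{\ell\in S}G_\ell$. An \emph{$S$-congruence subgroup} is a group $G\cap(G_S\times K^S)$, where $K^S$ is a compact open subgroup of the finite adelic points away from $S$. Such groups are of type $FP_\infty$ \cite{BS}, so their cohomology commutes with direct sums and directed unions.
\medskip

\noindent{\bf Definition.} A $G$-module $B$ is \emph{null} if $H^j(\G,B)=0$ for every finite $S\subset\Sigma$, every $S$-congruence subgroup $\G$, and every $j<|S|$.
\medskip

\noindent Direct sums of null modules are null. Applying Lemma \ref{comm} to the $S$-congruence subgroups of $G$ and letting $|S|$ grow, we obtain
\begin{equation}\label{null}
H^q(G,B)=0\quad\text{for all $q$, if $B$ is null.}
\end{equation}

Fix a minimal rational parabolic subgroup $P_0$, with Levi subgroup $L_0$. For $\ell\in\Sigma$, choose a split maximal torus of $L_0$ over $\Q_\ell$, and let $K_\ell\subset G_\ell$ be the stabilizer of a hyperspecial point of its apartment. An \emph{Eisenstein vector} in a smooth $\Gb(\A_f)$-module is a nonzero vector $v$ which, for some $\ell\in\Sigma$, is fixed by $K_\ell$ and satisfies
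\[
Tv=\deg(T)\,v
\]
for every $T$ in the spherical Hecke algebra at $\ell$.

\begin{proposition}\label{crit}
A smooth $\Gb(\A_f)$-module $B$ is null in each of the following cases.
\begin{itemize}
\item[$1^0$.] For every finite $S\subset\Sigma$ it is an external tensor product $B^S\ot\bigotimes_{\ell\in S}B_\ell$, with $B_\ell^{G_\ell}=0$ for all $\ell\in S$.
\item[$2^0$.] It is admissible and contains no Eisenstein vector.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\G$ be an $S$-congruence subgroup and $W$ any $\G$-module. Let $B_\ell$, for $\ell\in S$, be smooth $G_\ell$-modules without invariant vectors. We claim that
\begin{equation}\label{depth}
H^j\Big(\G,\;W\ot\bigotimes_{\ell\in S}B_\ell\Big)=0,\qquad j<|S| .
\end{equation}
We argue by induction on $|S|$. There is nothing to prove if $S$ is empty. Otherwise choose $\ell\in S$, put $m=|S|-1$, and write the module as $W'\ot B_\ell$. Let $\Cc$ consist of the inverse images in $\G$ of the compact open subgroups of $G_\ell$. These are $(S\setminus\{\ell\})$-congruence subgroups. By induction, their cohomology with coefficients in $W'\ot B_\ell$ vanishes below degree $m$. Since they are of type $FP_\infty$ and $B_\ell$ is smooth,
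\[
\varinjlim_{\G'\in\Cc}H^m(\G',W'\ot B_\ell)=\Big(\varinjlim_{\G'\in\Cc}H^m(\G',W')\Big)\ot B_\ell .
\]
A nonzero $\G$-invariant element of this algebraic tensor product would determine a nonzero finite-dimensional $\G$-stable subspace of $B_\ell$. As $\G$ is dense in $G_\ell$, this subspace would be $G_\ell$-stable, hence pointwise fixed. That is excluded, and Lemma \ref{comm} gives \eqref{depth}.

Case $1^0$ follows at once. In case $2^0$, write $\G=G\cap(G_S\times K^S)$. The module $B$ is the directed union of its finitely generated $G_S\times K^S$-submodules. Each of them is fixed by an open subgroup of $K^S$. It is therefore admissible and finitely generated over $G_S$, hence of finite length \cite[\S6]{Ca}. Its irreducible constituents are tensor products $W\ot\bigotimes B_\ell$ of irreducible modules \cite{Fl}.

Suppose that one of the $B_\ell$ is trivial. For a small enough compact open subgroup $K^\ell$ away from $\ell$, the character $\deg$ then occurs in the finite-dimensional space $B^{K_\ell K^\ell}$. The spherical Hecke algebra is commutative, so $B$ contains an Eisenstein vector, contrary to the hypothesis. Thus \eqref{depth} applies to every constituent.
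\end{proof}

\section{Eisenstein series and the transverse cocycle}

We shall now locate the Eisenstein vectors in $\Mc_\tau$. Throughout this section $\tau$ is nontrivial.

\begin{lemma}\label{L2}
A square integrable automorphic form on $G\backslash\Gb(\A)$ which is an Eisenstein vector is constant.
\end{lemma}

\begin{proof}
Each equation $Tf=\deg(T)f$ expresses $f$ as an average of translates of $f$, all of the same norm. By strict convexity these translates equal $f$. Thus $f$ is invariant under $G_\ell$, and $G\cdot G_\ell$ is dense in $\Gb(\A)$.
\end{proof}

\noindent If $\Gb$ is anisotropic, all automorphic forms are square integrable. Proposition \ref{crit} then shows that $\Mc_\tau$ is null, which proves Theorem \ref{T1} in that case. For the rest of the proof we assume that $\Gb$ is isotropic.
\medskip

\noindent Let $Q\supset P_0$ be a rational parabolic subgroup, with standard Levi subgroup $L$. Let $A_L^+$ be the identity component of the real points of the split center of $L$. We write $\Ind_Q(\sigma,\nu)$ for the representation obtained by normalized induction from an irreducible subrepresentation $\sigma$ of $L^2(A_L^+L(\Q)\backslash L(\A))$ and a complex exponent $\nu$. Norms of exponents refer to a Weyl invariant inner product on the absolute root space. The half sum of the positive absolute roots decomposes orthogonally as $\rho=\rho^L+\rho_Q$, where $\rho^L$ is the half sum for $L$.

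\begin{lemma}\label{satake}
If $\Ind_Q(\sigma,\nu)$ contains an Eisenstein vector, then $\sigma$ is a character and $|\re\nu|=|\rho_Q|$. If moreover $\sigma$ is cuspidal, then $Q=P_0$.
\end{lemma}

\begin{proof}
At the relevant prime $\ell$, the component $\sigma_\ell$ is spherical. Let $\lambda$ be its Satake parameter, chosen with real part dominant for $L$. The hypothesis says that $\lambda+\nu=w\rho$, as unramified characters of the split torus, for some element $w$ of the absolute Weyl group.

Since $\sigma_\ell$ is unitary, its spherical function is bounded. Hence $\re\lambda$ lies in the convex hull of the orbit of $\rho^L$ under the Weyl group of $L$ \cite[Chap.~IV]{Ma}. In particular it lies in the span of the roots of $L$, and $|\re\lambda|\le|\rho^L|$.

On the other hand $w\rho$ is regular and integral, and $\nu$ is orthogonal to the roots of $L$. Therefore $\langle\re\lambda,\alpha^\vee\rangle\ge1$ for each simple root $\alpha$ of $L$, so that $\re\lambda-\rho^L$ is dominant. Comparing norms gives $\re\lambda=\rho^L$, and then
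\[
|\re\nu|^2=|\rho|^2-|\rho^L|^2=|\rho_Q|^2 .
\]
On the derived group $L^{\rm der}$, the parameter of $\sigma_\ell$ is now that of the trivial representation. Thus $L^{\rm der}(\Q_\ell)$ acts trivially. The group $L^{\rm der}$ is simply connected and split at $\ell$, so strong approximation shows that $\sigma$ is a character. A character is cuspidal only if $L$ has no proper rational parabolic subgroup.
\end{proof}

\noindent To bring in holomorphy, we use the realization of $D$ as a Siegel domain (\cite[Chap.~III]{AMRT}, \cite[\S3]{BB}). Let $F$ be a minimal rational boundary component, chosen so that its stabilizer $P=LN$ contains $P_0$. This is a maximal rational parabolic subgroup. Let $U$ be the center of $N$, let $A^+=A_L^+\simeq\R_{>0}$, and let $L'$ be the product of the $\Q$-isotropic simple factors of $L^{\rm der}$. We need the following facts.
\begin{itemize}
\item[(i)] In the compact dual of $D$, the open set $D(F)=U(\C)\cdot D$ is isomorphic to $U(\C)\times\C^r\times F$. Each $U(\C)$-orbit meets $D$ in a connected tube, and $N(\R)U(\C)$ acts transitively on each fiber of $D(F)\ra F$.
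\item[(ii)] An element $a\in A^+$ acts by $(z,w,x)\mapsto(a^2z,aw,x)$. It acts with weight $2$ on the Lie algebra of $U$ and with weight $1$ on that of $N/U$.
\item[(iii)] The group $L'(\R)$ acts trivially on $F$. This is where the minimality of $F$ is used.
\end{itemize}

Let $\d$ be the modulus character of $P(\A)$. Extend it by the Iwasawa decomposition to a positive function $\xi$ on $\Gb(\A)$, right invariant under a maximal compact subgroup containing $K$. For $t\in\R$, let $\Jc^t$ be the space of automorphic forms $\vp$ on $N(\A)L'(\A)L(\Q)\backslash\Gb(\A)$ such that
\[
\vp(ag)=\d(a)^t\,\vp(g),\qquad a\in A^+ .
\]
The quotient $A^+L'(\A)L(\Q)\backslash L(\A)$ is compact. Hence $\xi^{-t}\vp$ is bounded for $\vp\in\Jc^t$, and
\begin{equation}\label{J}
\Jc^t=\bigoplus_\sigma\Ind_P\big(\sigma,(2t-1)\rho_P\big),
\end{equation}
where $\sigma$ runs over the spectrum of that quotient. Let $\Ic^t_\tau\subset\Jc^t$ be the subspace of vectors of $K$-type $\tau$ which are annihilated by $\pf^-$.

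\begin{lemma}\label{const}
\begin{itemize}
\item[$1^0$.] The constant term $f_P$ of any $f\in\Mc_\tau$ lies in $\bigoplus_t\Ic^t_\tau$, and it equals $f_{P_0}$.
\item[$2^0$.] Suppose that $\tau\ot\pf^-$ contains the trivial representation and that $\Ic^1_\tau\ne0$. Then $\Gb=\SL(2)$ over $\Q$, and $\tau$ is the weight $2$.
\end{itemize}
\end{lemma}

\begin{proof}
$1^0$. Fix the finite adelic variable. Then $f_P$ gives holomorphic sections of a homogeneous bundle on $D$. They are invariant under $N(\R)$ and under an arithmetic subgroup of $L'$. By (i), they extend to $N(\R)U(\C)$-invariant sections on $D(F)$.

On a fiber of $D(F)\ra F$, such a section is determined by its value at one point. So the restrictions to a fiber form a finite-dimensional space, on which $L'(\R)$ acts by (iii). The group $L'(\R)$ has no compact factors, and the Borel density theorem shows that it fixes our sections. By strong approximation, $f_P$ is left invariant under $L'(\A)$. Since $L'$ contains the unipotent radical of $P_0\cap L$, we get $f_P=f_{P_0}$.

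The sections are also determined by their restrictions to $\{0\}\times\{0\}\times F$. This set is pointwise fixed by $A^+$, which acts algebraically on the fibers of the bundle over it. Thus $A^+$ acts semisimply on the sections, with finitely many real weights. This gives the decomposition.

$2^0$. The hypothesis on $\tau$ means that the bundle is a summand of the holomorphic cotangent bundle. By (ii) and the preceding paragraph, the weights of $A^+$ on its invariant sections have absolute value at most $2$. But $\d$ has weight $\dim N+\dim U$. Hence $\Ic^1_\tau\ne0$ forces $\dim N=1$. Every absolutely simple factor of $\Gb$ meets $N$ nontrivially, because the Galois group permutes these factors transitively. So $\Gb$ is an isotropic group of absolute type $A_1$, that is, $\SL(2)$ over $\Q$.
\end{proof}

\noindent For $\vp\in\Jc^1$, the Eisenstein series
\[
E(\vp,s)(g)=\sum_{\g\in P(\Q)\backslash G}\vp(\g g)\,\xi(\g g)^s
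\]
converges for $\re s>0$ and continues meromorphically in $s$ \cite{MW}.

\begin{lemma}\label{res}
The series $E(\vp,s)$ has at most a simple pole at $s=0$, and its residue $R(\vp)$ is a constant function.
\end{lemma}

\begin{proof}
For $\vp=\xi$ this is Langlands' classical result (cf.\ \cite[\S2]{FMT}). In general, $|E(\vp,s)|\le C\,E(\xi,s)$ for real $s>0$. So the pole is at most simple and $R(\vp)$ is bounded.

Thus $R$ intertwines $\Jc^1$ with a space of square integrable automorphic forms. Let $\pi$ be an irreducible summand of the image, and let $\ell\in\Sigma$. By \eqref{J}, the contragredient of $\pi_\ell$ embeds in the representation induced, without normalization, from a unitary representation of $L(\Q_\ell)$. Its unnormalized Jacquet module therefore contains a unitary character of the center of $L(\Q_\ell)$.

By Casselman's asymptotic formula \cite[\S4]{Ca}, some matrix coefficient of $\pi_\ell$ fails to tend to zero along the $\Q$-split center of $L$. This torus goes to infinity in every simple factor of $G_\ell$. By the Howe--Moore theorem \cite{HM}, $\pi_\ell$ is trivial. By strong approximation, $\pi$ consists of the constants.
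\end{proof}

\noindent Since $R$ commutes with $K$, it vanishes on all vectors of type $\tau$. Evaluation at $s=0$ therefore defines a $\Gb(\A_f)$-equivariant map
\[
\vp\longmapsto E(\vp):=E(\vp,0),\qquad\vp\in\Ic^1_\tau .
\]
For $x\in\pf^-$ one has $x(\vp\,\xi^s)=s\,\vp\,x(\log\xi)\,\xi^s$. The function $x(\log\xi)$ is left $P(\A)$-invariant, so $\vp\,x(\log\xi)$ belongs to $\Jc^1$. Its $K$-types occur in $\tau\ot\pf^-$. Summing and letting $s$ tend to $0$, we obtain
\begin{equation}\label{defect}
x\,E(\vp)=R\big(\vp\;x(\log\xi)\big)\in\C .
\end{equation}

\begin{proposition}\label{main}
The module $\Mc_\tau$ is null, unless $\Gb=\SL(2)$ over $\Q$ and $\tau$ is the weight $2$.
\end{proposition}

\begin{proof}
The right hand side of \eqref{defect} vanishes unless $\tau\ot\pf^-$ contains the trivial representation. By Lemma \ref{const}, $2^0$, it follows that $E$ maps $\Ic^1_\tau$ into $\Mc_\tau$. Let $p:\Mc_\tau\ra\Ic^1_\tau$ take $f$ to the component of $f_P$ with $t=1$.

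We first check that $p\circ E$ is the identity. Let $W_0$ and $W_0^L$ be the rational Weyl groups of $\Gb$ and $L$, let $w_L$ be the longest element of $W_0^L$, and put $\rho_0=\rho_{P_0}$. Along $P_0$, a form $\vp\in\Jc^1$ has the normalized exponent $2\rho_P-\rho_0=w_L\rho_0$. By the Bruhat decomposition, the constant term of $E(\vp,s)$ along $P_0$ is a sum over representatives $w$ of $W_0/W_0^L$. The term indexed by $w$ has exponent $w(w_L\rho_0+2s\rho_P)$, and the trivial coset contributes $\vp\,\xi^s$. Since $\rho_0$ is regular and dominant, $ww_L\rho_0$ and $\rho_0$ have the same restriction to $A^+$ only when $w\in W_0^L$. So the other terms do not contribute to the component $t=1$, and $p(E(\vp))=\vp$. Consequently
\[
\Mc_\tau\simeq\Ic^1_\tau\oplus\ker p .
\]

The subspace $\Ic^1_\tau$ of \eqref{J} is defined by conditions at the archimedean place. It is therefore a direct sum of $\Gb(\A_f)$-modules induced, without normalization, from $\sigma_f\ot\d$ with $\sigma$ unitary. Each of these factors over the primes. The $G_\ell$-invariant vectors of the factor at $\ell$ are the $P(\Q_\ell)$-invariant vectors of $\sigma_\ell\ot\d$. There are none, because the central character is not unitary. By Proposition \ref{crit}, $1^0$, the module $\Ic^1_\tau$ is null.

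Suppose now that $f\in\ker p$ is an Eisenstein vector. Every nonzero component of $f_P$ is then an Eisenstein vector. By Lemma \ref{satake} and \eqref{J}, such a component has $|2t-1|=1$. Since $p(f)=0$, only $t=0$ remains, and $f_{P_0}=f_P$ is bounded.

Along any standard parabolic $Q$, the cuspidal component of $f$ lies in a finite iterated extension of representations $\Ind_Q(\sigma,\nu)$ with $\sigma$ cuspidal. By Lemma \ref{satake} it vanishes for $Q\ne P_0$. Thus all normalized cuspidal exponents of $f$ have real part $-\rho_0$. Langlands' criterion \cite[I.4.11]{MW} states that an automorphic form is square integrable if the real parts of its cuspidal exponents are strictly negative combinations of the simple roots. So $f$ is square integrable, and it is constant by Lemma \ref{L2}. This is impossible, since $\tau$ is nontrivial. By Proposition \ref{crit}, $2^0$, the module $\ker p$ is null as well.
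\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Statement $1^0$ follows from Proposition \ref{main} and \eqref{null}.

For $\Gb=\SL(2)$, only the space $\Mc_2$ of forms of weight $2$ remains to be considered. Let $\Mc_2^0$ be its cuspidal subspace. Let $\phi_0$ be the modular but nonholomorphic Eisenstein series of weight $2$ and level $1$. By Hecke's description of the Eisenstein series of weight $2$ (\cite{He}, cf.\ \cite[\S4]{CM2}), the map $E$ is injective and
\[
\Mc_2^*:=\Mc_2\oplus\C\,\phi_0=\Mc_2^0\oplus E(\Ic^1_\tau).
\]
The first summand on the right is null by Lemma \ref{L2} and Proposition \ref{crit}. The second is null by the argument just given. Hence the connecting homomorphism of the sequence
\[
0\ra\Mc_2\ra\Mc_2^*\ra\C\ra0
\]
is an isomorphism $H^{q-1}(G,\C)\ra H^q(G,\Mc_2)$. It is the cup product with the class of $\g\mapsto\g\phi_0-\phi_0$. This class is a nonzero multiple of $[\mu]$, because $\mu_\g=2(\phi_0|\g-\phi_0)$ \cite[\S4]{CM2}. Finally, $H^*(\SL(2,\Q),\C)$ has the basis $1,e$ by \cite{BY}.
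\end{proof}

\noindent In degree one, the theorem characterizes the series $\phi_0$.

\begin{corollary}
Let $\phi$ be a continuous function on $\Gb(\R)$, of nontrivial $K$-type, such that $\g\phi-\phi\in\Mc$ for all $\g\in G$. Then either $\phi\in\Mc$, or $\Gb=\SL(2)$ over $\Q$ and $\phi\in\Mc_2+\C\,\phi_0$.
\end{corollary}

\begin{proof}
By Theorem \ref{T1} we can make $\phi$ invariant under $G$, by subtracting a form of the same $K$-type and, in the exceptional case, a multiple of $\phi_0$. A continuous invariant function is constant. Its $K$-type being nontrivial, it is zero.
\end{proof}

\section{Derivations}

We let $G$ act on $\Ac$ by conjugation, and write
\[
\Ac=\bigoplus_{z\in Z}\Mc\,U_z\;\oplus\;\Ac',\qquad\Ac'=\bigoplus_{\g\notin Z}\Mc\,U_\g .
\]

\begin{lemma}\label{twist}
One has $(\Ac')^\G=0$ for every congruence subgroup $\G$, and $H^1(G,\Ac')=0$.
\end{lemma}

\begin{proof}
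The group $\G$ is Zariski dense in $\Gb$, so the $\G$-conjugacy class of a noncentral element is infinite. This gives the first assertion. By Lemma \ref{comm}, it remains to show that $\varinjlim H^1(\G,\Ac')$ has no nonzero $G$-invariant element.

Since $\G$ is finitely generated,
\[
H^1(\G,\Ac')=\bigoplus_OH^1\Big(\G,\bigoplus_{\g\in O}\Mc\,U_\g\Big),
\]
where $O$ runs over the $\G$-conjugacy classes in $G\setminus Z$. Define the support of a class to be the union of the finitely many $O$ on which it has a nonzero component.

Let $\G'$ be a normal subgroup of finite index in $\G$. The restriction to $\G'$ of a nonzero component is nonzero, by transfer, and it is $\G$-invariant. Moreover $\G$ permutes the $\G'$-classes in $O$ transitively. So restriction to $\G'$ preserves supports. It follows that the support of an element of the direct limit is well defined.

The support of a $G$-invariant element is stable under conjugation by $G$. Being a finite union of $\G$-classes, it is relatively compact in $G_\ell$ for $\ell\in\Sigma$. If it contains an element $\g$, then the $G_\ell$-conjugacy class of $\g$ is bounded, by density. But $\g$ is noncentral, so some root subgroup $x_\alpha(t)$ does not commute with it. Then $x_\alpha(t)\,\g\,x_\alpha(-t)$ is a nonconstant polynomial in $t$, and it is unbounded. Hence the support is empty.
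\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \cite{BY}, $H^1(G,\C)=0$. Theorem \ref{T1} and Lemma \ref{twist} then give $H^1(G,\Ac)=0$.

Let $\partial$ be a derivation of $\Ac$. The map $\g\mapsto\partial(U_\g)U_\g^{-1}$ is a $1$-cocycle. After subtracting an inner derivation, we may therefore assume that $\partial(U_\g)=0$ for all $\g$. Then $\partial$ commutes with the action of $G$. Each $f\in\Mc$ is fixed by a congruence subgroup, and so is $\partial f$. By Lemma \ref{twist},
\[
\partial f=\sum_{z\in Z}\partial_z(f)\,U_z ,
\]
where each $\partial_z:\Mc\ra\Mc$ commutes with $G$ and satisfies
\[
\partial_z(ff')=\partial_z(f)\,z(f')+f\,\partial_z(f') .
\]
Exchanging $f$ and $f'$, we find
\[
\partial_z(f)\,\big(z(f')-f'\big)=\partial_z(f')\,\big(z(f)-f\big).
\]
Let $z\ne1$. Since $z$ acts nontrivially on the domain $\Mc$, this shows that $\partial_z(f)=c_z\,(z(f)-f)$ for a unique element $c_z$ of the fraction field. By uniqueness $c_z$ is $G$-invariant, so it is constant by Lemma \ref{inv}. The inner derivation $\ad(c_zU_z)$ kills all the $U_\g$, and it sends $f$ to $\partial_z(f)U_z$. After subtracting these derivations we are left with $\partial_1$, which belongs to $\kf$ by Lemma \ref{inv}.

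For uniqueness, observe that the coefficient of $U_1$ in $[a,f]$ is zero for all $a\in\Ac$ and $f\in\Mc$. So no nonzero element of $\kf$ is inner.
\end{proof}

\section{Hopf symmetry}

To pass from derivations to Hopf actions we need one fact about $2$-cocycles. For a linear map $T:\Ac\ra\Ac$, put
\[
(dT)(a,b)=T(ab)-T(a)\,b-a\,T(b).
\]
We view an element $\beta=\sum x_i\ot y_i$ of $U(\kf)\ot U(\kf)$ as the bilinear map $(a,b)\mapsto\sum x_i(a)\,y_i(b)$.

\begin{lemma}\label{sym}
If $\beta\in\kf\ot\kf$ is of the form $dT$, then $\beta$ is symmetric.
\end{lemma}

\begin{proof}
For $f,f'\in\Mc$, the coefficient of $U_1$ in $(dT)(f,f')$ is symmetric in $f$ and $f'$. So the antisymmetric part of $\beta$ vanishes on $\Mc$. It is zero by Lemma \ref{inv}, $3^0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
$1^0$. Call \emph{measuring} a linear map $\theta:\Hc\ra{\rm End}(\Ac)$ such that $\theta(1)={\rm id}$ and
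\[
\theta(h)(ab)=\sum\theta(h_{(1)})(a)\;\theta(h_{(2)})(b).
\]
Since $\Hc$ is connected, every linear map $u:\Hc\ra\Ac$ with $u(1)=1$ is convolution invertible. These maps form a group, which acts on the measurings by
\[
(u\cdot\theta)(h)(a)=\sum u(h_{(1)})\;\theta(h_{(2)})(a)\;u^{-1}(h_{(3)}) .
\]
Let $\Hc^{(m)}$ be the coradical filtration, $\varepsilon$ the counit and $\bar\Delta$ the reduced coproduct. Suppose that $\theta$ agrees on $\Hc^{(m-1)}$ with a coalgebra map $\varrho:\Hc^{(m-1)}\ra U(\kf)$. This holds for $m=1$. Choose a complement to $\Hc^{(m-1)}$ in $\Hc^{(m)}$, contained in $\ker\varepsilon$, and let $h$ run over a basis of it. Then
\[
d\,\theta(h)=(\varrho\ot\varrho)\,\bar\Delta h .
\]
By coassociativity, the right hand side is a $2$-cocycle in the reduced cobar complex of $U(\kf)$. By the Poincar\'e--Birkhoff--Witt theorem, this complex has cohomology $\Lambda^*\kf$. So the cocycle equals $\bar\Delta x+\beta$, with $x\in U(\kf)$ of counit zero and $\beta\in\Lambda^2\kf$.

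It follows that $d(\theta(h)-x)=\beta$, and $\beta=0$ by Lemma \ref{sym}. Thus $\theta(h)-x$ is a derivation. By Theorem \ref{T2}, it equals $y+\ad v$ with $y\in\kf$ and $v\in\Ac$.

Put $\varrho(h)=x+y$. This extends $\varrho$ to a coalgebra map on $\Hc^{(m)}$. Choose a linear map $u_m:\Hc\ra\Ac$ which equals $\varepsilon$ on $\Hc^{(m-1)}$ and satisfies $u_m(h)=-v$ for each basis element $h$. Then $u_m\cdot\theta$ agrees with $\varrho$ on $\Hc^{(m)}$.

We start from the given action and iterate. The convolution products $u_m\cdots u_1$ stabilize on each step of the filtration. Their limit transforms the action into $\varrho$, and its inverse is the required map $u$.

$2^0$. For $\Gb=\SL(2)$, take the action of \cite{CM2}. If $\d_1$ were inner, the transverse cocycle would be a coboundary in $\Ac$, and hence in the direct summand $\Mc$. This contradicts Theorem \ref{T1}.

Let $\Gb$ be any other group, and let $\Hc_1$ act on $\Ac$. By Theorem \ref{T2}, the derivations $Y$ and $\d_1$ are equal, modulo inner ones, to elements $y$ and $y'$ of $\kf$. These satisfy $[y,y']=y'$. The formula for $\Delta X$ says that
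\[
(dX)(a,b)=\d_1(a)\,Y(b).
\]
The Hochschild class of a cup product depends only on the classes of its factors. So $y'\ot y$ is also of the form $dT$, and it is symmetric by Lemma \ref{sym}. Hence $y$ and $y'$ are linearly dependent, and $y'=[y,y']=0$. This means that $\d_1$ is inner.
\end{proof}

\noindent{\bf Remark 1.} In the last situation the generator $X$ can be written down. If $\d_1=\ad v$, then $X-vY$ is a derivation. Hence $X=vY+x+\ad v'$ for some $x\in\kf$ and $v'\in\Ac$, and $X$ involves no differentiation along the Shimura variety.
\medskip

\noindent{\bf Remark 2.} Compact Shimura curves show where holomorphy enters. The Rankin--Cohen brackets exist on them, since they are covariant under $\SL(2,\R)$ (see \cite{KP} for a recent account). If poles are allowed, one also obtains an action of $\Hc_1$, by replacing $\eta^4$ with any nonzero scalar form of weight $2$. What is peculiar to the modular curve is that the zeros of this form can all be placed at the cusps. By Theorem \ref{T3}, no other construction yields a horizontal action on the holomorphic forms of a compact curve.

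\end{document}
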